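# A short proof that Hölder shadowing on finite intervals implies structural stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikhomirov proved that a $C^2$ diffeomorphism is structurally stable if its $d$-pseudotrajectories of length $\sim d^{-\omega}$ are $O(d^\theta)$-shadowed, where $\theta>1/2$ and $\theta+\omega>1$. We give a short proof, by an induction on length and one averaging identity. It uses no exponential dichotomies and no induction on dimension. It also shows that shadowing at a single scale is enough.

## 1. Introduction

Let $f$ be a diffeomorphism of a smooth closed Riemannian manifold $M$. A *$d$-pseudotrajectory of length $n$* is a sequence $y_0,\dots,y_n$ with $\operatorname{dist}(y_k,f(y_{k-1}))<d$ for $1\le k\le n$. It is *$\varepsilon$-shadowed* if some trajectory $x_k=f^k(x_0)$ satisfies $\operatorname{dist}(x_k,y_k)<\varepsilon$ for $0\le k\le n$.

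For $\theta\in(0,1)$ and $\omega\ge0$, we say that $f$ has the property $\operatorname{FinHolSh}(\theta,\omega)$ if there are $d_0,L,C>0$ such that, for all $0<d<d_0$, every $d$-pseudotrajectory of length $\lfloor Cd^{-\omega}\rfloor$ is $Ld^\theta$-shadowed.

**Theorem 1 (Tikhomirov [10]).** *If $f\in C^2$ has $\operatorname{FinHolSh}(\theta,\omega)$ with $\theta>1/2$ and $\theta+\omega>1$, then $f$ is structurally stable.*

### Previous work

Pilyugin and Tikhomirov [6] had shown earlier that Lipschitz shadowing of infinite pseudotrajectories implies structural stability for $C^1$ diffeomorphisms; see [5] for an account of the subject. Both [6] and [10] work by verifying a classical criterion on the derivative. Put
$$B^\pm(p)=\{\xi\in T_pM:\ |Df^k(p)\xi|\to0\text{ as }k\to\pm\infty\}.$$

**Mañé's criterion [4].** *If $f$ is a $C^1$ diffeomorphism and $B^+(p)+B^-(p)=T_pM$ for every $p\in M$, then $f$ is structurally stable.*

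Mañé shows that this condition gives Axiom A and strong transversality, and stability then follows from Robbin and Robinson [7, 8]. We use the criterion exactly as [6] and [10] do. It is the only result from dynamics that we quote in the proof.

The only proof of Theorem 1 that I know of is the original one. It reaches Mañé's criterion in four stages.

1. The inhomogeneous linearized equation has solutions of size $O(N^\gamma)$, with $\gamma<1$, on intervals of length $N$. This uses an extremal forcing term and a scale $d$ adapted to it.
2. In dimension one, this bound implies exponential dichotomies on both half-lines, by product estimates and a case analysis.
3. The same holds in every dimension, by triangularization and induction on dimension. This uses both directions of the discrete Maizel theorem [9].
4. The two dichotomies are transverse.

Correa and Pujals [2] adapted the first two stages to a related stability problem for invariant line bundles.

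### What is new

We replace stage 1 by an induction on length at one fixed scale. We replace stages 2–4 by an averaging identity, which produces solutions tending to zero at both ends. Mañé's condition can be read off from such a solution. No lemma of [10] and no theorem of Maizel or Pliss type is used. The argument proves a stronger statement, Theorem 2 below, which needs shadowing for only one triple $(d,\varepsilon,n)$.

Several ingredients have precedents. Turning a solution of the linearized equation into a pseudotrajectory, and then subtracting its shadow, comes from [6]. Absorbing the Taylor remainder by solving the linear equation again appears in [10] and [2]. Related passages from finite to infinite time, by averaging or successive corrections, occur for linear operators in [1] and for generalized-hyperbolic cocycles in [11]. Testing transversality with a forcing term supported at one time is standard.

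## 2. A single-scale theorem

By compactness, fix $r>0$, smaller than the injectivity radius, such that
$$\tfrac12|a-b|\le\operatorname{dist}(\exp_xa,\exp_xb)\le2|a-b|\tag{1}$$
for all $x\in M$ and all $a,b\in T_xM$ with $|a|,|b|\le r$. Let $R=\max\{1,\sup_x\|Df(x)\|\}$, and define the linearization error
$$\rho(t)=\sup_{x\in M,\ |a|\le t}\operatorname{dist}\bigl(f(\exp_xa),\ \exp_{f(x)}(Df(x)a)\bigr).$$
The two functions of $a$ being compared have the same value and derivative at $0$. By Taylor's formula and compactness, as $t\to0$ the error $\rho(t)$ is $o(t)$ for $f\in C^1$, $O(t^{1+\alpha})$ for $f\in C^{1+\alpha}$, and $O(t^2)$ for $f\in C^2$.

**Theorem 2.** *Let $f$ be a $C^1$ diffeomorphism. Suppose that numbers $d,\varepsilon$ and an integer $n$ satisfy*
$$0<d\le\varepsilon\le\frac{r}{6R^2},\qquad \rho(6R\varepsilon)\le\frac d{16},\qquad n\ge\frac{64\,\varepsilon}{d}.\tag{2}$$
*If every $d$-pseudotrajectory of length $n$ is $\varepsilon$-shadowed, then $f$ is structurally stable.*

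**Proof of Theorem 1 from Theorem 2.** Take $\varepsilon=Ld^\theta$ and $n=\lfloor Cd^{-\omega}\rfloor$, with $d$ small. The first condition in (2) holds because $0<\theta<1$. The second holds because $\rho(6R\varepsilon)=O(d^{2\theta})$ and $2\theta>1$. The third holds because $\varepsilon/d=Ld^{-(1-\theta)}$ and $\omega>1-\theta>0$. ∎

## 3. Proof of Theorem 2

We use twice the geometric series from the usual proof of the open mapping theorem.

**Lemma.** *Let $T:X\to Y$ be a bounded linear map between Banach spaces, and let $a,b>0$. Suppose that for every $w$ with $\|w\|\le a$ there is $z$ with $\|z\|\le b$ and $\|Tz-w\|\le a/2$. Then every $w\in Y$ equals $Tv$ for some $v$ with $\|v\|\le(2b/a)\|w\|$.*

*Proof.* By scaling, assume $\|w\|=a$. Put $w^0=w$. Given $w^j$ of norm at most $a$, choose $z^j$ for it by the hypothesis, and put $w^{j+1}=2(w^j-Tz^j)$. This again has norm at most $a$. Then $v=\sum_{j\ge0}2^{-j}z^j$ satisfies $Tv=w$ and $\|v\|\le2b$. ∎

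Fix $p\in M$, and write $p_k=f^k(p)$ and $A_k=Df(p_k)$. We consider sequences $v=(v_k)$ with $v_k\in T_{p_k}M$, indexed by intervals of integers and given the supremum norm. Define
$$(Tv)_k=v_k-A_{k-1}v_{k-1}.$$
If $v$ is indexed by $[i,j]$, then $Tv$ is indexed by $(i,j]$.

Suppose that $\|v\|\le6R\varepsilon$ and $y_k=\exp_{p_k}v_k$. By (2), both $v_k$ and $A_{k-1}v_{k-1}$ have norm at most $r$, and $f(y_{k-1})$ is within $d/16$ of $\exp_{p_k}(A_{k-1}v_{k-1})$. Hence (1) gives
$$\tfrac12|(Tv)_k|-\frac d{16}\ \le\ \operatorname{dist}(y_k,f(y_{k-1}))\ \le\ 2|(Tv)_k|+\frac d{16}.\tag{3}$$

Put $K=16\varepsilon/d$, so that $n\ge4K$.

### Step 1. Solving on intervals of length at most $n$

*Claim. For $i\in\mathbb Z$ and $0\le m\le n$, every sequence $w$ on $(i,i+m]$ equals $Tv$ for some $v$ on $[i,i+m]$ with $\|v\|\le K\|w\|$.*

We use induction on $m$. For $m=0$ there is no equation, and we take $v=0$.

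Let $1\le m\le n$ and $\|w\|\le d/4$. The induction hypothesis gives a solution on $[i,i+m-1]$ of norm at most $Kd/4=4\varepsilon$. Extend it by one step, using $v_k=A_{k-1}v_{k-1}+w_k$. This gives $v$ on $[i,i+m]$ with
$$Tv=w,\qquad \|v\|\le4R\varepsilon+d/4\le5R\varepsilon.$$

We now use shadowing to recover the better bound. By the right inequality in (3), the points $y_k=\exp_{p_k}v_k$ form a $d$-pseudotrajectory. It can be continued to length $n$ by exact iterates, so it is $\varepsilon$-shadowed by a trajectory $(x_k)$. Since
$$\operatorname{dist}(x_k,p_k)\le\varepsilon+|v_k|\le6R\varepsilon,$$
we can write $x_k=\exp_{p_k}u_k$ on $[i,i+m]$, with $\|u\|\le6R\varepsilon$. By (1), and by the left inequality in (3) applied to $u$,
$$\|v-u\|\le2\varepsilon,\qquad \|T(v-u)-w\|=\|Tu\|\le d/8.$$

Thus the Lemma applies on this interval with $z=v-u$, $a=d/4$ and $b=2\varepsilon$. The constant it returns is $2b/a=K$, which completes the induction.

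### Step 2. Averaging

Let $c_0$ be the Banach space of sequences indexed by $\mathbb Z$ with $|v_k|\to0$ as $|k|\to\infty$. The operator $T$ is bounded on $c_0$, since $\|A_k\|\le R$.

*Claim. The map $T:c_0\to c_0$ is onto.*

Let $w\in c_0$ with $\|w\|\le1$. For each $i\in\mathbb Z$, Step 1 gives a sequence $v^i$ on $[i,i+n]$ with
$$Tv^i=w\ \text{ on }(i,i+n],\qquad \|v^i\|\le K\max_{i<k\le i+n}|w_k|.$$
Define
$$z_k=\frac1n\sum_{i=k-n+1}^{k}v^i_k.$$
Then $\|z\|\le K$, and $z\in c_0$ because $\|v^i\|\to0$ as $|i|\to\infty$. For $k-n\le i\le k-1$ we have $A_{k-1}v^i_{k-1}=v^i_k-w_k$. Therefore
$$(Tz)_k=\frac1n\sum_{i=k-n+1}^{k}v^i_k-\frac1n\sum_{i=k-n}^{k-1}(v^i_k-w_k)=w_k+\frac{v^k_k-v^{k-n}_k}{n}.$$
So $\|Tz-w\|\le2K/n\le1/2$, and the Lemma proves the claim.

### Step 3. Conclusion

Given $\xi\in T_pM$, let $w_0=\xi$ and $w_k=0$ for $k\ne0$. By Step 2 there is $v\in c_0$ with $Tv=w$. Then
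$$v_k=Df^k(p)\,v_0\quad(k\ge0),\qquad v_k=Df^k(p)(v_0-\xi)\quad(k<0).$$
Since $v\in c_0$, we get $v_0\in B^+(p)$ and $\xi-v_0\in B^-(p)$. Hence $B^+(p)+B^-(p)=T_pM$. As $p$ was arbitrary, $f$ is structurally stable by Mañé's criterion. ∎

This completes the proofs of Theorems 1 and 2.

## 4. Further consequences

Other choices of $(d,\varepsilon,n)$ in Theorem 2 give the following results. Part (a) extends Theorem 1 to lower regularity. Part (b) recovers the implication proved in [6], using pseudotrajectories of one fixed length. Part (c) is a quantitative form of Theorem 1, valid at every small scale.

**Corollary 3.**

(a) *If $f\in C^{1+\alpha}$, $0<\alpha\le1$, has $\operatorname{FinHolSh}(\theta,\omega)$ with $\theta>1/(1+\alpha)$ and $\theta+\omega>1$, then $f$ is structurally stable.*

(b) *Let $f\in C^1$ and $L\ge1$. If, for arbitrarily small values of $d$, every $d$-pseudotrajectory of length $\lceil64L\rceil$ is $Ld$-shadowed, then $f$ is structurally stable.*

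(c) *If $f\in C^2$ is not structurally stable, there is $c>0$ such that, for every $d\in(0,r]$ and every $n\ge1$, some $d$-pseudotrajectory of length $n$ is not $c\min\{\sqrt d,\,nd\}$-shadowed.*

*Proof.* (a) Repeat the deduction of Theorem 1, now with $\rho(6R\varepsilon)=O(d^{(1+\alpha)\theta})=o(d)$.

(b) Take $\varepsilon=Ld$ and use $\rho(6RLd)=o(d)$.

(c) Choose $S>0$ with $\rho(t)\le St^2$ for $t\le r$, and put
$$\kappa=\min\Bigl\{\frac{\sqrt r}{6R^2},\ \frac1{24R\sqrt S},\ \frac1{64}\Bigr\},\qquad \varepsilon=\kappa\min\{\sqrt d,\,nd\}.$$
If $\varepsilon\ge d$, then (2) holds, so by Theorem 2 some $d$-pseudotrajectory of length $n$ is not $\varepsilon$-shadowed.

If $\varepsilon<d$, take a pseudotrajectory with a single jump of size $d/2$. If it is $\delta$-shadowed, then $d/2<(1+R)\delta\le2R\delta$, so $\delta>\varepsilon/(4R)$.

In both cases $c=\kappa/(4R)$ works. ∎

For $n=\lceil d^{-1/2}\rceil$, part (c) gives a lower bound $c\sqrt d$ on the worst-case shadowing distance. Hammel, Yorke and Grebogi [3] proposed accuracy of order $\sqrt d$ over times of order $1/\sqrt d$ for typical dissipative planar maps. For a $C^2$ diffeomorphism of $M$ that is not structurally stable, the worst-case accuracy over such times cannot be $o(\sqrt d)$, even along a sequence $d\to0$.
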